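# A short proof of the Chen–Faraco theorem on periods of meromorphic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Faraco proved that a non-zero period character realized in a stratum of meromorphic differentials is realized in every connected component of that stratum. They also listed the exceptions for the zero character. We give short proofs of both theorems. The main observation is that, in positive genus, a component containing one differential without residues realizes every non-zero character.

## 1. Introduction

Let $\mathcal H=\mathcal H_g(m_1,\dots,m_k;-p_1,\dots,-p_n)$, with $n\ge1$, be the stratum of meromorphic differentials $(X,\omega)$ of genus $g$ with zeros of orders $m_j$ and poles of orders $p_i$. Exponents denote repeated entries. Let $S$ be a closed oriented surface $\bar S$ of genus $g$ with $n$ points removed.

A *character* is a class $\chi\in H^1(S;\mathbb C)$. It is *realized* by $(X,\omega)$ if it is the pullback of $[\omega]$ under an orientation-preserving homeomorphism $S\to X\setminus\{\text{poles}\}$ taking the $i$-th puncture to a pole of order $p_i$. The zero character is realized by the exact differentials.

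**Theorem A.** *A non-zero character realized in $\mathcal H$ is realized in every connected component of $\mathcal H$.*

**Theorem B.** *If $\mathcal H$ contains an exact differential, then so does each of its components, unless $\mathcal H$ is one of*
$$\mathcal H_1(3,3;-3,-3),\qquad \mathcal H_g(2^{g+2};-2^3),\qquad \mathcal H_g(2^{g+1};-4)\qquad(g\ge1).$$
*Each of these strata has two components, and only one contains exact differentials. For $g=1$ it is the component with rotation number greater than $1$. For $g\ge2$ it is the component of parity $g \bmod 2$.*

**Previous work.** Boissy [Bo] classified the components. Chenakkod, Faraco and Gupta [CFG] determined the characters realized in each stratum. Gendron and Tahar [GT] determined the residues realized in each component. Theorems A and B are due to Chen and Faraco [CF], and I know of no other proof. Their proof of Theorem A builds a surface for each character. It has cases according to the volume of the character, its residues, its collinearity, rationality and discreteness, and the number of poles.

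**What is new.** The statements are those of [CF]; the contribution is the proof.

- Without simple poles, a Dehn twist argument reduces all non-zero characters to a single surface in each component (§3).
- With simple poles, only one surface for each component and each integer residue has to be built (§4). This completes Theorem A.
- Theorem B follows from one index formula for surfaces with two zeros, and an induction (§§5–6). Both infinite exceptional families are explained by a count modulo $3$.

We use no result of [CF], [CFG] or [GT], no homogeneous dynamics, and no compactification.

**Borrowed ideas.** Combining openness of the period map with mapping class group orbits comes from the holomorphic case [Ka, CDF, BJJP]. The two surgeries of §2 are standard [KZ, GT]. Proposition 5 is a special case of [GT, Théorème 1.1], and we reprove it. The symmetric example in §4, the example in $\mathcal H_1(2^4;-2^4)$, and the reduction by merging zeros in genus one also appear in [CF].

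## 2. Background and two surgeries

Throughout, $m_1\ge\dots\ge m_k$ and $p_1\ge\dots\ge p_n$. Put $P=\sum p_i$, and let $D$ be the greatest common divisor of all the $m_j$ and $p_i$. Besides basic facts on mapping class groups [FM], we use the following.

**(F1) Period coordinates** [BCGGM, Corollary 2.3]. The class of $\omega$ in $H^1(X\setminus\{\text{poles}\},\{\text{zeros}\};\mathbb C)$ gives local coordinates on a stratum.

**(F2) Strips** [Bo, §3.3]. Suppose $\omega$ has a zero, a pole, and no vertical saddle connection. The last condition holds after a generic rotation. Then the vertical rays from the zeros cut $X$ into finitely many half-planes and infinite strips. Each strip is crossed by one saddle connection, and these form a basis of $H_1(X\setminus\{\text{poles}\},\{\text{zeros}\};\mathbb Z)$. Their periods can be changed to arbitrary numbers with positive real part, keeping the gluing pattern and hence the component.

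**(F3) Invariants** [KZ, Bo]. The *index* of a simple closed curve avoiding the zeros and poles is its total turning in the flat metric, divided by $2\pi$. In genus one, the *rotation number* is the greatest common divisor of $D$ and the indices of two curves forming a basis of $H_1(X)$.

If all orders are even, then $q(\gamma)=\operatorname{ind}\gamma+1$ defines a quadratic form on $H_1(X;\mathbb Z/2)$, with $q(x+y)=q(x)+q(y)+x\cdot y$. The *parity* is its Arf invariant $\sum q(\alpha_i)q(\beta_i)$, computed in a symplectic basis. In genus one, the parity is $1$ exactly when the rotation number is even.

If the zeros are even and the poles are two simple poles, the parity is that of the closed surface obtained by truncating the two cylindrical ends and gluing them together. These strata and the all-even strata have *even type*.

Call $(X,\omega)$ *symmetric* if $X$ has a holomorphic involution $\iota$ with $X/\iota\cong\mathbb P^1$ and $\iota^*\omega=-\omega$ that is transitive on the zeros and on the poles. The stratum then has *hyperelliptic type*: its zeros are $(2m)$ or $(m,m)$, and its poles are $(-2p)$ or $(-p,-p)$.

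**(F4) Components** [Bo, Theorems 1.1 and 1.2, and §5]. Strata with $P\ge2$ are non-empty.

- In genus zero they are connected.
- In genus one, components are classified by the rotation number. Every divisor of $D$ occurs, except $D$ itself when $k=n=1$.
- For $g\ge2$, the symmetric differentials in a stratum of hyperelliptic type form one component. In any stratum, the non-symmetric differentials form one component or, in even type, two components distinguished by parity. The exception is even type with $g=P=2$. There the stratum has one symmetric and one non-symmetric component, of opposite parities.

### Grafting

Let $(X,\omega)$ have a zero $Z$ of order $m$. Let $(Y,\eta)$ have just one pole, of order $m+2$; its residue is necessarily zero. Near $Z$, and near this pole, the differential is $df$ with $f=z^{m+1}$. Here $z=0$ at $Z$, and $z=\infty$ at the pole.

Choose $\rho>0$ so that the first chart covers $|f|<4\rho$. Shrink $\eta$ by a factor proportional to a small $\varepsilon$, so that the second chart covers $|f|>\varepsilon$. Remove $|f|\le\varepsilon$ from $X$ and $|f|\ge4\rho$ from $Y$, and identify the two annuli. We call this *grafting $Y$ at $Z$*. The resulting surface $W$ is a connected sum in which $Z$ is replaced by the zeros of $Y$.

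**Lemma 1.**

1. *$W$ has the poles and residues of $X$. If $Y$ is exact, $W$ has the same group of periods as $X$.*
2. *If $X$ and $Y$ have even type, their parities add. If $W$ has genus one and its genus-one piece has rotation number $r$, then $W$ has rotation number $\gcd(r,D(W))$.*
3. *Suppose $Z$ is the only zero of $X$. If $X$ and $Y$ are symmetric, $W$ can be made symmetric. If $Y$ is not symmetric and $\varepsilon$ is small, $W$ is not symmetric.*

*Proof.* Homology bases of $X$ and $Y$ can be chosen away from the removed discs, and they keep their periods and indices. This gives (1) and (2).

If both pieces are symmetric, choose the primitives $f$ odd under the involutions. Both involutions are then $z\mapsto-z$ on the annulus, so they glue.

Conversely, let $\iota$ be a symmetry of $W$. It preserves the distance to the set of zeros, which on the annulus is $|f|+O(\varepsilon)$. So it maps the part of $Y$ inside $|f|=3\rho$ into $Y$, and maps $\{\rho<|f|<3\rho\}$ into the annulus. On the latter set $f\circ\iota=c-f$, with a constant $c=O(\varepsilon)$. That is,
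$$\iota(z)=\zeta z\,(1-cz^{-m-1})^{1/(m+1)},\qquad \zeta^{m+1}=-1.$$
This formula extends $\iota$ to an involution of $Y$. It negates $\eta$, is transitive on the zeros, and acts as $-1$ on $H_1(Y)\subset H_1(W)$. Hence $Y$ is symmetric. ∎

### Inserting a pole

Let $s$ be an oriented saddle connection, and let $a,b\ge1$. On $\mathbb P^1$, take the multiple of $z^{a-1}(1-z)^{b-1}dz$ for which $[0,1]$ has the same period as $s$. Slit both surfaces along these segments and glue crosswise.

This adds a pole of order $a+b$ with zero residue, raises the orders at the two ends of $s$ by $a$ and $b$, and preserves the genus. A curve crossing $s$ acquires a detour along $|z|=\frac12$. The detour has period zero and changes the index by $\pm a$. The operation can be repeated along a copy of $s$.

## 3. Theorem A without simple poles

Fix a component $\mathcal C$ of a stratum of genus $g\ge1$. Let $F$ be the set of characters that are **not** realized in $\mathcal C$. Mapping classes are understood to fix each puncture.

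**Lemma 2.** *The set $F$ is closed. It is invariant under mapping classes and under every real-linear map $\mathbb C\to\mathbb C$ of determinant $\ge0$.*

*Proof.* Its complement is open by (F1). The complement is invariant under changes of marking, and under the connected group $\mathrm{GL}_2^+(\mathbb R)$ acting on flat charts. Being closed, $F$ is also invariant under limits of elements of $\mathrm{GL}_2^+(\mathbb R)$. ∎

**Lemma 3.** *If $\chi$ is realized in $\mathcal C$, then so is $\operatorname{Re}(\lambda\chi)$ for some $\lambda\in\mathbb C^*$.*

*Proof.* Rotate so that (F2) applies, and replace the period of each strip by its real part. ∎

**Proposition 4.** *If $\mathcal C$ contains a differential whose residues all vanish, then $\mathcal C$ realizes every non-zero character.*

*Proof.* Suppose $0\ne\chi\in F$. By Lemma 2 we may pass to the real or imaginary part, and so assume that $\chi$ is real. Non-separating simple closed curves generate $H_1(S)$, so $\chi(\gamma)\ne0$ for one of them. Let $\gamma^*$ be the character given by intersection with $\gamma$. The $N$-th power of a Dehn twist about $\gamma$ sends $\chi$ to $\chi+N\chi(\gamma)\gamma^*$. Hence
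$$\gamma^*=\lim_{N\to\infty}\frac{\chi+N\chi(\gamma)\gamma^*}{N\chi(\gamma)}\in F.$$
The mapping class group orbit of $\gamma^*$ consists of all primitive elements of $H^1(\bar S;\mathbb Z)$. Their real multiples are dense in $H^1(\bar S;\mathbb R)$. So $F$ contains every real character with zero residues, contradicting Lemma 3. ∎

**Proposition 5.** *If $g\ge1$ and all $p_i\ge2$, every component contains a differential whose residues all vanish.*

*Proof.* For $n=1$ this is the residue theorem, so let $n\ge2$.

*Genus one, one zero.* On the torus $\mathbb C/\mathbb Z[i]$, regard the origin as a zero of order $0$. Insert the $n$ poles along the saddle connections $s_1=[0,1]$, $s_2=[0,i]$ and $s_3=[0,1+i]$. This gives a surface $T\in\mathcal H_1(P;-p_1,\dots,-p_n)$ without residues. Let $x_j$ be the sum of the parameters $a$ used along $s_j$. The vertical and horizontal curves now have indices $\pm x_1\pm x_3$ and $\pm x_2\pm x_3$.

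Put $D_0=\gcd(p_1,\dots,p_n)$. If we use only $s_1$, the rotation number is $\gcd(x_1,D_0)$, and $x_1$ ranges over $1+\sum(p_i-2)$ consecutive integers. Unless all $p_i=2$, there are at least $D_0$ of these, so every divisor of $D_0$ occurs.

If all $p_i=2$, then $(x_1,x_2,x_3)=(n-1,1,0)$ gives rotation number $1$. Rotation number $2$ comes from $(n,0,0)$ for even $n$, and from $(n-2,1,1)$ for odd $n$.

When the poles are $(-p,-p)$, we can also make $T$ symmetric. Insert both poles along $s_1$, with $(a,b)=(1,p-1)$ and $(p-1,1)$. The involution $z\mapsto-z$ of the torus then extends, exchanging the two spheres by $z\mapsto1-z$.

*The general case.* Graft a surface $Y\in\mathcal H_{g-1}(m_1,\dots,m_k;-P-2)$ at the zero of $T$. By Lemma 1, varying $T$ gives every rotation number if $g=1$, and both parities in even type, whichever $Y$ we use.

By (F4) and Lemma 1(3), it remains to find a symmetric and a non-symmetric $Y$ when $\mathcal H$ has hyperelliptic type and $g\ge2$. For $g\ge3$ they exist by (F4). For $g=2$, use Abel's theorem on an elliptic curve with the pole at the origin. If there is one zero, put it at a point of order $2$, respectively $P+2$. If there are two, choose their sum to be zero, respectively of order $m_1$. ∎

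Propositions 4 and 5 prove Theorem A when $g\ge1$ and there is no simple pole.

## 4. Theorem A with simple poles

There is nothing to prove for a connected stratum. By (F4), the only remaining strata are $\mathcal H_g(m_1,\dots,m_k;-1,-1)$ with $g\ge2$, of hyperelliptic or even type.

Let $\delta$ be a loop around the first puncture. A character realized in the stratum has $\chi(\delta)\ne0$, and we scale it so that $\chi(\delta)=1$. Let $A$ be the affine space of real characters taking the value $1$ on $\delta$.

**Lemma 6.** *An element of $A$ with an irrational value has a dense mapping class group orbit in $A$. For each integer $w\ge1$, the elements with image $\frac1w\mathbb Z$ form one orbit.*

*Proof.* Pushing the first puncture along a non-separating simple curve $\gamma$ adds $\pm\gamma^*$ to every element of $A$. So the orbits in $A$ are the preimages of the $\mathrm{Sp}(2g,\mathbb Z)$-orbits in $\operatorname{Hom}(H_1(\bar S),\mathbb R/\mathbb Z)$.

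A point of order $w$ in this torus is $v/w$ for a primitive integral vector $v$, and all primitive vectors are equivalent.

For a point of infinite order, choose a symplectic basis in which its value on $\alpha_1$ is irrational. Replacing $\alpha_i$ by $\alpha_i+\alpha_1$ where needed, and adjusting $\beta_1$, makes its values on all the $\alpha_i$ irrational. Twists about the $\alpha_i$ move the values on the $\beta_i$ independently and densely. So the orbit closure contains points with arbitrary irrational values on the $\beta_i$. Twisting these about the $\beta_i$ gives a dense set. ∎

Suppose that $\chi$ has a value outside $\mathbb Q$. Then $\operatorname{Re}\chi+s\operatorname{Im}\chi\in A$ has an irrational value for some real $s$. If $\chi\in F$, Lemmas 2 and 6 give $A\subset F$. But Lemma 3 and rescaling give an element of $A$ realized in $\mathcal C$. So $\chi\notin F$.

Otherwise, rescale $\chi$ so that its image is $\mathbb Z$ and $\chi(\delta)=w>0$. If $\omega$ realizes $\chi$, then $\exp(2\pi i\int\omega)$ is a map $X\to\mathbb P^1$ of degree $w$, with local degree $m_j+1$ at the $j$-th zero. Hence $w>m_1$. By Lemma 6, the next proposition completes the proof of Theorem A.

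**Proposition 7.** *In these strata, for each integer $w>m_1$, every component contains a differential with period group $\mathbb Z$ and periods $\pm w$ around the poles.*

*Proof.* **One zero.** Apply (F2) to a surface in the component. There are $2g+1$ strips, each running from one pole to the other. Their saddle connections are closed and form a basis of $H_1(S)$. Give them the periods $1,\dots,1,w-2g$.

**Two zeros of order $g$.** Take an upper and a lower half-infinite cylinder of circumference $w$. Divide the boundary of the upper one, from left to right, into intervals
$$a_0\,b_0\,a_1\,b_1\cdots a_g\,b_g.$$
All have length $\frac12$, except that $b_g$ has length $w-g-\frac12$. Glue them to the lower cylinder in one of the orders
$$b_g\,a_g\cdots b_1\,a_1\,b_0\,a_0\qquad\text{or}\qquad a_1\,b_0\,a_2\,b_1\cdots a_0\,b_g.$$
In both cases the left ends of the $a_i$ form one zero of order $g$, and their right ends form another. Every interval joins the two zeros. So all periods are integers, and the loop $a_0b_0$ has period $1$.

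The first surface is symmetric, by the half-turn that exchanges the cylinders and reverses each interval. Conversely, a symmetry of either surface must exchange the cylinders and the zeros. Its $2g+2$ fixed points must therefore be the midpoints of all $2g+2$ intervals. This forces the lower cyclic order to be the reverse of the upper one, which fails for $b_0,b_1,b_2$ in the second surface. So the second surface is not symmetric. This gives all components when $g$ is odd or $g=2$.

**The remaining components.** They have even type, and we need a non-symmetric surface of each parity. Start in $\mathcal H_{m_1/2}(m_1;-1,-1)$ if $m_1\ge4$, and in $\mathcal H_2(2,2;-1,-1)$ if $m_1=2$. By the cases above and (F4), both parities are available there with the given $w$.

Add each missing zero $m_j$ by grafting, at a zero of order $m_1$, an exact surface $Y$ with orders $(m_1,m_j;-m_1-2)$. To obtain $Y$, put $N=m_1+1$. Pull back $dx$ to the cover of $\mathbb P^1$ with monodromies $(1\,2\cdots N)$ and $(1\,2\cdots m_j+1)$ over $0$ and $1$. Their product is an $N$-cycle because $m_j$ is even, so there is just one pole. Lemma 1 gives both parities with the required periods.

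The result can be symmetric only if its zeros are $(m_1,m_1)$, with $m_1\ge4$. In that case take for $Y$ the curve $y^N=x/(x-1)^2$ with the differential $dx$. A symmetry of $Y$ would cover $x\mapsto1-x$. It would induce an automorphism of the deck group $\mathbb Z/N$ exchanging the local monodromies $1$ and $-2$ at the zeros, and fixing the local monodromy $1$ at the pole. This is impossible for $N\ge5$. Now apply Lemma 1(3). ∎

## 5. Exact differentials with two zeros

If $\omega=df$, then $f$ has degree $d=P-n$, and
$$p_i\ge2,\qquad m_j\le d-1,\qquad \sum m_j=d+n+2g-2.$$
Call a list of orders satisfying these conditions *admissible*. For $g\ge1$ it has $k\ge2$. This section treats $k=2$.

### A model

Let $u$ and $v$ be words of lengths $m_1$ and $m_2$, neither with a repeated letter. Let $0$ be a further letter, and form the cycles $\sigma=(0\,u)$ and $\tau=(0\,v)$. For each letter $x$, take a sheet $(\mathbb C,dz)$ slit along $(-\infty,0]$ and $[1,\infty)$. Glue the upper banks of its two slits to the corresponding lower banks in the sheets $\sigma(x)$ and $\tau(x)$, respectively.

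The result is an exact differential with zeros of orders $m_1,m_2$ over $0,1$. Each cycle of length $\ell$ of $\varphi=\tau^{-1}\sigma$ gives a pole of order $\ell+1$.

Call a letter *common* if it is $0$ or occurs in both words, and *private* otherwise. There are $d$ letters, of which
$$t=m_1+m_2+2-d=n+2g$$
are common. A common letter $x$ gives a saddle connection $e_x$, namely $[0,1]$ in its sheet. The loops $\gamma_x=e_0-e_x$ generate $H_1(X)$.

Let $x\ne0$ have positions $i(x)$ in $u$ and $j(x)$ in $v$. On its left side, $\gamma_x$ has angles $2\pi i(x)$ and $2\pi j(x)$ at the two zeros. Pushing it to that side gives
$$|\operatorname{ind}\gamma_x|=i(x)+j(x)-1. \tag{1}$$
In even type, therefore, $q(\gamma_x)=i(x)+j(x)$. The edges occur counterclockwise around the first zero in the order $0u$, and clockwise around the second in the order $0v$. Hence
$$\gamma_x\cdot\gamma_y=\begin{cases}\pm1&\text{if }x,y\text{ occur in opposite orders in }u\text{ and }v,\\ 0&\text{otherwise.}\end{cases} \tag{2}$$

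A symmetry covers $z\mapsto1-z$. It can fix only midpoints of the $e_x$, and the pole if $n=1$. It needs all of these to have $2g+2$ fixed points, so it reverses every $e_x$. It also carries the counterclockwise order at one zero to that at the other. We obtain a test.

> $(*)$ If two letters occur in the same order in $u$ and $v$, the surface is not symmetric.

### Blocks

We build $(u,v)$ from the empty words by appending blocks of fresh letters, numbered $1,2,\dots$ within each block. Let $y$ and $y'$ be the last letters of $0u$ and $0v$, so that $\varphi(y)=y'$. Call the pole given by their cycle *active*. Appending a block changes $\varphi$ only by inserting letters between $y$ and $y'$ and creating new cycles:

| Block | Appended to $u$ | Appended to $v$ | Inserted letters | New cycles |
|---|---|---|---|---|
| $L$ | $1$ (or nothing) | nothing (or $1$) | $1$ | none |
| $R_s$, $s$ even | $12\cdots s$ | $s\cdots21$ | $2,4,\dots,s,1,3,\dots,s-1$ | none |
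| $R_s$, $s$ odd | $12\cdots s$ | $s\cdots21$ | $2,4,\dots,s-1$ | $(1\,3\cdots s)$ |
| $B_1$ | $123$ | $312$ | $3,2$ | $(1)$ |
| $B_2$ | $1234$ | $431$ | $3$ | $(1\,2\,4)$ |
| $B_3$ | $12345$ | $5413$ | $4$ | $(1\,2),(3\,5)$ |
| $B_4$ | $1234$ | $2413$ | $4,3,2,1$ | none |

We start with one double pole. The block $L$ raises the order of the active pole by one. The block $R_2$ raises it by two and adds a handle. The block $R_1$ starts a new active double pole.

To realize admissible orders, **it suffices to get the poles and the genus right**. Indeed, there are then $d-t=(d-1-m_2)+(d-1-m_1)$ private letters. Each $L$ can go in either word, so we put $d-1-m_2$ private letters in $u$ and the rest in $v$. This choice does not affect (1) or (2). The blocks $B_2$ and $B_3$ force one private letter into $u$. We use at most one such block, which is harmless because $m_1\ge m_2$.

**Proposition 8.** *Admissible orders with two zeros are realized by exact differentials as follows.*

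1. *There is one if $g=0$ or if all orders are even.*
2. *If all orders are even, $g\ge1$ and $d\ge4$, both parities occur. For $g\ge2$ they occur on non-symmetric surfaces.*
3. *If $g=1$ and $D\ge3$, every rotation number $r\mid D$ occurs, except $r=1$ for $(3,3;-3,-3)$.*
4. *In hyperelliptic type with $g\ge2$, both symmetric and non-symmetric surfaces occur.*

*Proof.* (1) In genus zero use $L^{p_1-2}R_1L^{p_2-2}\cdots R_1L^{p_n-2}$. If the orders are even, this word contains $(d-n)/2=g+\ell$ disjoint pairs $LL$, where $\ell=(d-t)/2\ge0$. Replace any $g$ of them by $R_2$. We call the result, with the poles taken in any order, a *standard word*.

(2) We have $p_1\ge4$, and $n\ge2$ if $p_1=4$. Choose a standard word with the beginning shown below, and compare it with the word in which this beginning is replaced.

| Case | Beginning | Its parity | Replacement | Its parity |
|---|---|---|---|---|
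| $p_1\ge6$, $\ell\ge1$ | $R_2LL$ | 1 | $LR_2L$ | 0 |
| $p_1\ge6$, $\ell=0$ | $R_2R_2$ | 0 | $B_4$ | 1 |
| $p_1=4$, $p_n=2$ | $R_2R_1$ | 1 | $B_1$ | 0 |
| all $p_i=4$, $\ell\ge1$ | $R_2R_1LL$ | 1 | $LB_2$ | 0 |
| all $p_i=4$, $\ell=0$ | $R_2R_1R_2$ | 0 | $R_5$ | 1 |

The parities are read from (1) and (2):

- Each $R_2$ in a standard word contributes $1$.
- Each genus-one replacement has a non-separating loop with $q=0$. It is $\gamma_1$ in the block $R_2$ of $LR_2L$, and $\gamma_3$ in $B_1$ and in the block $B_2$ of $LB_2$.
- For $B_4$, the symplectic basis $(\gamma_1,\gamma_2)$, $(\gamma_3,\gamma_2+\gamma_4)$ has $q$-values $(0,1)$, $(1,1)$.
- For $R_5$, the basis $(\gamma_1,\gamma_2)$, $(\gamma_1+\gamma_2+\gamma_3,\gamma_1+\gamma_2+\gamma_4)$ has $q$-values $(0,0)$, $(1,1)$.

The two beginnings in each row have the same poles, genus and total length $|u|+|v|$. In the last three rows the continuation is empty or starts with $R_1$, so it does not matter which pole is active. Thus both complete words have the required poles and genus. By (1) and (2), the continuation contributes the same orthogonal summand to $q$ in both. So their parities differ.

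For $g\ge2$, each of these words contains $B_4$, or two blocks with common letters, so $(*)$ applies. The word $R_5$ alone does not occur, since its zeros have odd order.

(3) All $p_i$ are multiples of $D$, and $P=m_1+m_2\ge2D$. If $r\ge2$ and $r>p_1-2$, then $r\mid p_1$ forces all $p_i=r$, and hence $n\ge2$. Choose a beginning from the table, and complete the poles using $L$ and $R_1$.

| Case | Beginning | Indices of a basis, up to sign |
|---|---|---|
| $2\le r\le p_1-2$ | $L^{r-2}R_2$ | $r,\ r$ |
| all $p_i=r$ | $L^{r-3}R_3$ | $r,\ r$ |
| $r=1$, $n=1$ | $L^{D-1}R_2$ | $D+1,\ D+1$ |
| $r=1$, $n\ge2$, $p_1\ge4$ | $L^{p_2-3}B_2$ | $p_2,\ p_2+1$ |
| $r=1$, $n\ge3$, all $p_i=3$ | $B_3$ | $3,\ 5$ |

Only $r=1$ with poles $(-3,-3)$ is left, and this is the stated exception.

(4) Put $j=d-1-m_1$. Take $L^jR_{t-1}L^j$, with the first $j$ private letters in $u$ and the last $j$ in $v$. It has $n$ poles and genus $g$. Exchanging the two sets of private letters in reverse order conjugates $\sigma$ to $\tau^{-1}$. So $z\mapsto1-z$ lifts to an involution reversing every $e_x$. This involution has $2g+2$ fixed points and is a symmetry.

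If the poles have even order, a standard word is non-symmetric by $(*)$; its construction does not need the zeros to be even. If the poles are $(-p,-p)$ with $p$ odd, use $VR_3V'$. Here $V$ and $V'$ have $p-3$ letters each and consist of blocks $L$ and $R_2$, with $g-1$ blocks $R_2$ in total. This is possible because $t\le d$ means $g\le p-2$. Again $(*)$ applies. ∎

## 6. Proof of Theorem B

We first make two remarks. By (F1), an exact differential $df$ can be perturbed within its component, remaining exact, so that the values of $f$ at the zeros are in general position.

Also, replacing $f$ by $1/(f-c)$ multiplies $df$ by $-(f-c)^{-2}$, which preserves indices modulo $2$. So, for even orders, exact differentials with orders
$$(m_1,\dots,m_k;-2^d)\qquad\text{and}\qquad(m_1,\dots,m_{k-1};-(m_k+2),-2^{\,d-m_k-1}) \tag{3}$$
realize the same parities. In one direction take $c$ to be the value of $f$ at the last zero; in the other take a regular value.

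**Proposition 9.** *Admissible even orders with $g\ge1$ and $d\ge4$ are realized by exact differentials of both parities.*

*Proof.* We use induction on $d+k$. By Proposition 8 we may assume $k\ge3$. If $n=d$, apply (3). Otherwise $n\le d-2$, because $n\equiv d \pmod 2$.

Let $M$ be the largest even integer below $d$, and put
$$m=\min(m_{k-1}+m_k,\,M),\qquad 2h=m_{k-1}+m_k-m.$$
Proposition 8 gives an exact $Y\in\mathcal H_h(m_{k-1},m_k;-m-2)$. If $h\le g$, the *merged* orders $(m_1,\dots,m_{k-2},m;-p_1,\dots,-p_n)$ are admissible of genus $g-h$.

*Case $h<g$.* By induction the merged orders occur with both parities. Graft $Y$.

In the other cases $h\ge g\ge1$, so $m=M\ge d-2$ and
$$m_{k-1}+m_k=M+2h\ge d,\qquad m_1+\dots+m_{k-2}\le n+2(g-h)\le d-2. \tag{4}$$
Since the $m_j$ are non-increasing, this forces $k=3$.

*Case $h=g$.* The merged orders have genus zero and two zeros, so Proposition 8 realizes them. Graft $Y$. If $M\ge4$, then $Y$ can have either parity, and we are done.

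If $M=2$, the orders are $(2,2,2;-4,-2)$, and $Y=R_2$ gives parity $1$. For parity $0$, pull back $dz$ to the double cover of $\mathbb P^1$ branched at $0,1,2,3$. Insert a double pole along one lift of $[0,1]$, and another along one lift of $[2,3]$. The result is exact and lies in $\mathcal H_1(2^4;-2^4)$. A circle enclosing $[0,1]$ and leaving $[2,3]$ outside lifts to a non-separating curve of index $1$. So the parity is $0$. Now apply (3).

*Case $h>g$.* By (4), $m_1\le n-2\le d-4$ and $m_1+m_2\ge m_2+m_3\ge d+2$. Hence $m_2\ge4$ and $n>d/2+2$. Every pole that is not double contributes at least $3$ to $d$. So there are at least $(3n-d)/2>2$ double poles.

Delete two double poles, and lower $m_1$ and $m_2$ by two. The new orders are admissible, with genus $g$ and degree $d-2\ge4$. By induction they are realized by some $df$ of either parity, with critical values in general position.

Consider the segment joining the values of $f$ at the two lowered zeros. Of its $d-2$ lifts, $m_1-1$ start at the first zero and $m_2-1$ end at the second. Since $m_1+m_2>d$, some lift joins the two zeros. Insert two double poles along it. This restores the orders, preserves exactness, and changes indices by even numbers. ∎

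**Proposition 10.** *Admissible orders with $g=1$ and $D\ge3$, other than $(3,3;-3,-3)$, are realized by exact differentials of every rotation number $r\mid D$.*

*Proof.* We use induction on $k$, starting from Proposition 8. Let $k\ge3$.

If $m_{k-1}+m_k<d$, replace these two orders by their sum. The sum is at least $6$, so the exception is avoided. Realize rotation number $r$ by induction, and graft $z^{m_{k-1}}(1-z)^{m_k}dz$.

Otherwise,
$$d\le m_{k-1}+m_k\le 2P/k\le 2P/3\le P-n=d.$$
Equality holds throughout, so the orders are $(n,n,n;-3^n)$. Proposition 8 gives an exact $X\in\mathcal H_0(2n-2,n;-3^n)$, and an exact $Y\in\mathcal H_1(n,n;-2n)$ with rotation number $r$. Graft $Y$ at the zero of order $2n-2$. ∎

**Existence.** By (F4), a disconnected admissible stratum is of one of three kinds:

- It has genus one and $D\ge3$. Apply Proposition 10.
- It has even orders, and either $g\ge2$, or $g=1$ and $D=2$. Apply Proposition 9, or Proposition 8(2) and (4) in hyperelliptic type with $g\ge2$.
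- It has hyperelliptic but not even type, and $g\ge2$. Apply Proposition 8(4).

This treats every stratum except $\mathcal H_1(3,3;-3,-3)$ and those with even orders and $d\le3$. The latter have $d=3$, and are exactly $\mathcal H_g(2^{g+2};-2^3)$ and $\mathcal H_g(2^{g+1};-4)$. By (F4), each exceptional stratum has two components.

**The stratum $\mathcal H_1(3,3;-3,-3)$.** Here $f$ has degree $4$ and is totally ramified at both zeros. After an affine change of $f$, the surface is given by $u=123$ and a permutation $v$ of $u$. There is no double pole, so $\varphi$ has no fixed point. Thus no letter has the same successor in $(0\,u)$ and $(0\,v)$, which forces $v=321$. By (1), the rotation number is $3$.

**The two families with $d=3$.** Every non-trivial local monodromy of $f$ is a $3$-cycle, so $f$ is a cyclic cover. A generator $T$ of the deck group preserves $df$, and hence preserves $q$. Since the quotient is a sphere, $1+T+T^2=0$ on homology. So $T$ fixes no non-zero element of $H_1(X;\mathbb Z/2)$, and the number of elements with $q=1$ is divisible by $3$. For a form of parity $\epsilon$, this number is
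$$2^{g-1}\bigl(2^g-(-1)^\epsilon\bigr).$$
Therefore $\epsilon\equiv g\pmod 2$. For $g=1$ this says that the rotation number is $2$. Theorem B is proved. ∎
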